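\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{float}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Tight Lower Bound\\ for Tusn\'ady's Problem in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wei recently proved that $n$ independent uniform points in the unit square have combinatorial discrepancy at least $c_A(\log_2n)^{3/2}$ for anchored rectangles, except with probability $e^{-An}$, where $A>0$ is arbitrary. We give a shorter proof. Sweeping the points from bottom to top turns a coloring into a walk on integer vectors. If all imbalances are small, then each step of this walk is one of very few possibilities, as seen either from its start or from its end. Counting the walks forward and backward proves the theorem. The only probabilistic estimates are the inequalities of Markov and Chebyshev, applied to a single random point.
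\end{abstract}

\section{Introduction}\label{sec:intro}

Assign a color $+1$ or $-1$ to each of $n$ points in the plane. The \emph{imbalance} of a rectangle is the absolute value of the sum of the colors inside it. Let $\Delta_2(n)$ be the least number such that any $n$ points can be colored with no axis-parallel rectangle exceeding this imbalance. \emph{Tusn\'ady's problem in the plane} is to find the growth rate of $\Delta_2(n)$. Wei~\cite{Wei26} solved it by proving a sharp lower bound for random points. This paper gives a simpler proof of that bound.

\paragraph{Main result.}
For points $P_i=(U_i,V_i)\in[0,1]^2$ and a coloring $\chi\in\{\pm1\}^n$, put
\[
F_\chi(x,y)=\sum_{i=1}^n\chi_i\,\1\{U_i\le x,\ V_i\le y\}.
\]
Then $\norm{F_\chi}$ is the largest imbalance of an anchored rectangle $[0,x]\times[0,y]$. The following is \cite[Theorem~1.1]{Wei26}, with a specific value of the constant.

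\begin{theorem}\label{thm:main}
Let $A>0$ and $c_A=2^{-36}e^{-3A}$. For every $n\ge1$, independent uniform points $P_1,\dots,P_n\in[0,1]^2$ satisfy
\[
\Pr\Bigl[\min_{\chi\in\{\pm1\}^n}\norm{F_\chi}\ge c_A(\log_2n)^{3/2}\Bigr]\ \ge\ 1-e^{-An}.
\]
\end{theorem}

Nikolov~\cite{Nik17} showed that $\Delta_2(n)=O(\log^{3/2}n)$, so the theorem determines the order of $\Delta_2(n)$.

\begin{corollary}[\cite{Nik17,Wei26}]
$\Delta_2(n)=\Theta(\log^{3/2}n)$.
\end{corollary}

\paragraph{Previous bounds.}
Until 2026, the best lower bound was $\Omega(\log n)$, which comes from the work of Schmidt~\cite{Sch72} and Beck~\cite{Bec81}. Table~\ref{tab:bounds} lists the recent proofs of the sharp bound. Wei's proof is elementary. It follows an oscillation potential along the digits of one coordinate, and it needs a Khintchine-type inequality for the gains, an occupancy estimate against crowded cells, and a martingale concentration inequality. Lei~\cite{Lei26} and Wengiel~\cite{Wen26} obtained the sharp order in higher dimensions through Gaussian small-ball probabilities. The proof below uses none of these tools and relies on no result from these papers.

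\begin{table}[H]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
reference & dimension & stated failure probability & method\\
\midrule
Wei~\cite{Wei26} & $d=2$ & $e^{-An}$, every $A$ & potential and concentration\\
Lei~\cite{Lei26} & $d\ge2$ & $e^{-b_dn}$, some $b_d>0$ & Gaussian small balls\\
Wengiel~\cite{Wen26} & $d\ge3$ & (worst-case point sets) & test functions, Gaussian entropy\\
\textbf{this paper} & $d\ge2$ & $e^{-An}$, every $A$ & counting walks\\
\bottomrule
\end{tabular}
\caption{Proofs of the lower bound $\Omega(\log^{d-1/2}n)$ for boxes in dimension $d$. Our proof for $d\ge3$ is in Appendix~\ref{app:high}.}
\label{tab:bounds}
\end{table}

\paragraph{The proof in three steps.}
Cut the square into $4^h$ columns, where $h\approx\log_4n$, and add the points in order of height. The signed counts to the left of the column boundaries form a vector $f$. A new point in column $u$ changes $f$ by $\pm e_u$, where $e_u$ is the indicator of the columns from $u$ onward. Suppose that $\norm f\le\tau$ at all times.
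\begin{enumerate}[label=(\arabic*),itemsep=2pt]
\item \emph{Offsets} (Lemma~\ref{lem:offsets}). Split the columns recursively into quarters. The \emph{offset} of a block is the maximum of $f$ on its third quarter minus the maximum on its first. A telescoping sum over the $h$ levels shows that a typical offset has size $O(\tau/h)$.
\item \emph{Rare columns} (Lemma~\ref{lem:rare}). Truncate the offsets at $\pm s$ and use them as the coefficients of an orthogonal sum $T_f$. At most columns, $T_f$ is $O(s\sqrt h)$. But if $s\gg\tau/h$, then for most $u$, adding $e_u$ to $f$ raises the value at $u$ by $\Omega(h)$. When also $s\ll\sqrt h$, the column $u$ must therefore be atypical for $f$ or for $f+e_u$. Both conditions on $s$ can be met when $\tau\ll h^{3/2}$.
\item \emph{Counting} (Proposition~\ref{prop:count}). So half of the steps are atypical for the vector they leave, or half are atypical for the vector they reach. Walks of either kind are few enough for a union bound over the colorings.
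\end{enumerate}

\section{The Proof}\label{sec:proof}

\subsection{Setup}\label{sec:setup}

Fix integers $h,s\ge1$ with $N=4^h\le n$. We call the elements of $[N]=\{1,\dots,N\}$ \emph{columns}. Almost surely the $V_i$ are distinct and the $U_i$ are positive. Relabel the points so that $V_1<\dots<V_n$. This does not change $\min_\chi\norm{F_\chi}$. The relabeling depends only on the $V_i$, so the columns $u_i=\lceil NU_i\rceil$ are independent and uniform in $[N]$.

\paragraph{Profiles.}
A \emph{profile} is a function $f:[N]\to\Z$. It is \emph{low} if $\norm f\le s^3$. Let $e_u(x)=\1\{x\ge u\}$. A coloring $\chi$ and the columns $u_1,\dots,u_n$ define the profiles
\begin{equation}\label{eq:walk}
f_0=0,\qquad f_t=f_{t-1}+\chi_t\,e_{u_t}\quad(1\le t\le n).
\end{equation}
Since $f_t(x)=F_\chi(x/N,V_t)$ for $t\ge1$, all of them are low whenever $\norm{F_\chi}\le s^3$.

\paragraph{Blocks and offsets.}
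For each level $j=0,\dots,h-1$, split $[N]$ into $4^j$ intervals of equal length, called \emph{blocks}. Write $J_1,J_2,J_3,J_4$ for the quarters of a block $J$, from left to right. They are blocks of the next level, or single columns if $j=h-1$. The \emph{offset} of a profile $f$ on $J$ is the integer
\[
\phi_J(f)=\max_{J_3}f-\max_{J_1}f .
\]
If $u\in J_2$, then $e_u$ is $0$ on $J_1$ and $1$ on $J_3$ (Figure~\ref{fig:block}). If $u\in J_4$, it is $0$ on both. Hence
\begin{equation}\label{eq:shift}
\phi_J(f+e_u)=\begin{cases}\phi_J(f)+1&\text{if }u\in J_2,\\ \phi_J(f)&\text{if }u\in J_4.\end{cases}
\end{equation}

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=1.9cm,y=0.8cm,font=\small]
  \fill[black!12] (0,0) rectangle (1,1.4);
  \fill[black!12] (2,0) rectangle (3,1.4);
  \draw (0,0) rectangle (4,1.4);
  \foreach \q in {1,2,3} \draw (\q,0) -- (\q,1.4);
  \draw[very thick] (0,0.25) -- (1.55,0.25) -- (1.55,1.1) -- (4,1.1) node[right] {$e_u$};
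  \foreach \q in {1,2,3,4} \node[above] at (\q-0.5,1.4) {$J_{\q}$};
  \node[below] at (-0.2,0) {$g_J$:};
  \node[below] at (0.5,0) {$0$};
  \node[below] at (1.5,0) {$+1$};
  \node[below] at (2.5,0) {$0$};
  \node[below] at (3.5,0) {$-1$};
\end{tikzpicture}
\caption{The offset compares the two shaded quarters, and a step in $J_2$ raises it by one. The fourth quarter serves to give the function $g_J$ of Section~\ref{sec:rare} mean zero.}
\label{fig:block}
\end{figure}

\subsection{A deterministic bound}

\begin{lemma}[Offsets]\label{lem:offsets}
Every profile $f$ satisfies $\sum_J|J_2|\,|\phi_J(f)|\le2N\norm f$, where the sum is over the blocks of all levels.
\end{lemma}

\begin{proof}
For an interval $I$, put $M(I)=|I|\max_If$. For every block $J$,
\[
M(J)-\sum_{q=1}^4M(J_q)=|J_2|\sum_{q=1}^4\Bigl(\max_Jf-\max_{J_q}f\Bigr)\ \ge\ |J_2|\,|\phi_J(f)|,
\]
because the four differences are nonnegative, and the one for $q=1$ or the one for $q=3$ is at least $|\phi_J(f)|$. Summed over all blocks, the left-hand side telescopes to $N\max f-\sum_xf(x)\le2N\norm f$.
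\end{proof}

\subsection{Rare columns}\label{sec:rare}

Let $\kappa(m)=\max\{-s,\min\{m,s\}\}$ be the truncation at $\pm s$, and let $g_J=\1_{J_2}-\1_{J_4}$. For a profile $f$ and a column $u$, define
\[
D(u)=\#\{J:u\in J_2\},\qquad
W_f(u)=\sum_{J:\,u\in J_2}|\phi_J(f)|,\qquad
T_f(u)=\sum_J\kappa(\phi_J(f))\,g_J(u).
\]
Call $u$ \emph{rare for $f$} if at least one of the following holds:
\begin{equation}\label{eq:rare}
D(u)\le\frac h8,\qquad W_f(u)\ge\frac{sh}{16},\qquad|T_f(u)|\ge\frac h{32}.
\end{equation}

\begin{lemma}[Rare columns]\label{lem:rare}
Let $f$ be a profile, and put $\eps=576s^2/h$.
\begin{enumerate}[label=(\roman*),nosep]
\item Every column $u$ is rare for $f$ or rare for $f+e_u$.
\item If $f$ is low, then at most $\eps N$ columns are rare for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every integer $m$ satisfies $\kappa(m+1)-\kappa(m)\ge1-|m|/s$. Indeed, the left-hand side is $1$ if $|m|<s$, and it is never negative. Only blocks with $u\in J_2$ or $u\in J_4$ enter $T_f(u)$ and $T_{f+e_u}(u)$. So by \eqref{eq:shift},
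\begin{equation}\label{eq:jump}
T_{f+e_u}(u)-T_f(u)=\sum_{J:\,u\in J_2}\Bigl(\kappa\bigl(\phi_J(f)+1\bigr)-\kappa\bigl(\phi_J(f)\bigr)\Bigr)\ \ge\ D(u)-\frac{W_f(u)}s .
\end{equation}
If $u$ were rare for neither profile, the left-hand side would be less than $h/16$ and the right-hand side would be greater than $h/8-h/16=h/16$.

(ii) Let $u$ be uniform in $[N]$. The quarters that $u$ selects at the $h$ levels are independent and uniform, so $D(u)$ is binomial with mean $h/4$ and variance $3h/16$. Lemma~\ref{lem:offsets} gives $\E W_f(u)\le2s^3$. The functions $g_J$ are orthogonal: two distinct blocks are disjoint or nested, and in the nested case the function of the larger block is constant on the smaller block, whose function has sum zero. Hence
\[
\E\,T_f(u)^2\le s^2\sum_J\frac{|J|}{2N}=\frac{s^2h}2 .
\]
By the inequalities of Chebyshev and Markov, the three events in \eqref{eq:rare} have probabilities at most $12/h$, $32s^2/h$, and $512s^2/h$. Their sum is at most $\eps$.
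\end{proof}

\subsection{Counting in both directions}

\begin{proposition}[All colorings]\label{prop:count}
We have
\[
\Pr\Bigl[\min_\chi\norm{F_\chi}\le s^3\Bigr]\ \le\ \bigl(32\sqrt\eps\,\bigr)^n=\bigl(768\,s/\sqrt h\,\bigr)^n .
\]
\end{proposition}

\begin{proof}
We may assume that $\eps\le1$. Fix $\chi$. We count the sequences $(u_1,\dots,u_n)\in[N]^n$ for which all profiles in \eqref{eq:walk} are low. One of $f_{t-1}$ and $f_t$ is obtained from the other by adding $e_{u_t}$, so $u_t$ is rare for one of them, by Lemma~\ref{lem:rare}(i). Hence there is a set $S\subseteq\{1,\dots,n\}$ with $|S|\ge n/2$ such that
\[
\text{(a) $u_t$ is rare for $f_{t-1}$ for all $t\in S$,}\qquad\text{or}\qquad\text{(b) $u_t$ is rare for $f_t$ for all $t\in S$.}
\]
There are at most $2^n$ choices of $S$. Fix one.

In case (a), choose $u_1,\dots,u_n$ in this order. When we choose $u_t$, the low profile $f_{t-1}$ is known. By Lemma~\ref{lem:rare}(ii), there are at most $\eps N$ options if $t\in S$, and there are at most $N$ otherwise. This gives at most $\eps^{n/2}N^n$ sequences.

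In case (b), choose $f_n$ first, and then $u_n,\dots,u_1$ in this order. When we choose $u_t$, the low profile $f_t=f_n-\sum_{i>t}\chi_ie_{u_i}$ is known. So again there are at most $\eps^{n/2}N^n$ sequences for each $f_n$. The profile $f_n$ is determined by the number of points of each color in each column, that is, by $2N$ nonnegative integers with sum $n$. Since $N\le n$, it has at most $\binom{n+2N-1}{n}\le2^{3n-1}$ possible values.

In total, there are at most $2^n(1+2^{3n-1})\eps^{n/2}N^n\le(16\sqrt\eps)^nN^n$ sequences. Each has probability $N^{-n}$, so $\Pr[\norm{F_\chi}\le s^3]\le(16\sqrt\eps)^n$. Now sum over the $2^n$ colorings.
\end{proof}

\subsection{Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau=c_A(\log_2n)^{3/2}$. Almost surely, the rectangle $[0,1]\times[0,\min_iV_i]$ contains exactly one point, and then $\norm{F_\chi}\ge1$ for every $\chi$. This settles the case $\tau\le1$.

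If $\tau>1$, then $n\ge4$. Take $h=\lfloor\log_4n\rfloor\ge1$ and $s=\lceil\tau^{1/3}\rceil$. Then $4^h\le n$ and $\log_2n<2(h+1)\le4h$, so
\[
s\le2\tau^{1/3}=2^{-11}e^{-A}\sqrt{\log_2n}\le2^{-10}e^{-A}\sqrt h .
\]
Since $\tau\le s^3$, Proposition~\ref{prop:count} gives $\Pr[\min_\chi\norm{F_\chi}\le\tau]\le(768\cdot2^{-10}e^{-A})^n\le e^{-An}$.
\end{proof}

\section{Related Work and Open Problems}\label{sec:related}

\paragraph{Wei's proof.}
The closest work is \cite{Wei26}, and the offsets are adapted from it. Wei compares the two outer blocks of an interval, bounds their offset by the growth of the oscillation, and observes that the points between them shift this offset \cite[Lemmas~2.1 and~2.3]{Wei26}. Our Lemma~\ref{lem:offsets} and equation~\eqref{eq:shift} are versions of these observations for maxima. Accumulating extreme values over scales is an older idea, found in the work of Schmidt~\cite{Sch72}, Tijdeman and Wagner~\cite{TW80}, and Talagrand~\cite{Tal94}. What we add is the truncated sum $T_f$ and the dichotomy of Lemma~\ref{lem:rare}. They reduce the exponential estimate to a statement about one profile and one column, so no gains have to be added up and concentrated. Wei's paper also mentions, without giving it, an earlier proof by a ``killed suffix walk''. That walk is presumably \eqref{eq:walk} or a close relative. We have not seen that proof.

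\paragraph{Orthogonal functions and confined walks.}
Testing against a sum of orthogonal functions from all scales goes back to Roth~\cite{Rot54}. Lemma~\ref{lem:rare} orients the edges of the graph of low profiles so that every out-degree is a small fraction of $N$. Hayes~\cite{Hay06} showed that such an orientation bounds the spectral radius of a graph, and the count in Proposition~\ref{prop:count} is a direct form of that principle. The function $T_f$ is a discrete analogue of a small vector field with large divergence, a classical device for bounding Dirichlet eigenvalues from below; see McKean~\cite{McK70}. Smirnov and Vershynin~\cite{SV26} use Fisher information and Dirichlet eigenvalues for the opposite purpose of keeping a walk inside a convex body.

\paragraph{Higher dimensions.}
The order $\log^{d-1/2}n$ for boxes in dimension $d\ge3$ is due to Lei~\cite{Lei26} and Wengiel~\cite{Wen26}, with the upper bound of Nikolov~\cite{Nik17}. Lei's result also allows a small fraction of the points to be deleted. For the related small-ball problem for the Brownian sheet, see Talagrand~\cite{Tal94} in the plane and Bilyk, Neumayer, and Ullrich~\cite{BNU26} in all dimensions. Appendix~\ref{app:high} derives the lower bound for $d\ge3$ by changing only Lemma~\ref{lem:rare}. The planar proof does not depend on it.

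\paragraph{Open problem 1: the dependence on $A$.}
Our constant $c_A$ decays exponentially in $A$. Can it be replaced by a constant that decays polynomially?

\paragraph{Open problem 2: explicit point sets.}
Wei asked for an explicit family of planar point sets with discrepancy $\Omega(\log^{3/2}n)$. Lemma~\ref{lem:rare} is deterministic, so it would suffice to construct one sequence of columns that leaves the low profiles under every coloring, with $s$ of order $\sqrt h$.

\appendix
\section{Boxes in Higher Dimensions}\label{app:high}

\begin{theorem}\label{thm:high}
For all $d\ge3$ and $A>0$, there is $c>0$ with the following property for every $n\ge1$. With probability at least $1-e^{-An}$, each coloring of $n$ independent uniform points in $[0,1]^d$ gives some anchored box imbalance at least $c(\log_2n)^{d-1/2}$.
\end{theorem}

\begin{proof}
\emph{Setup.} Put $k=d-2$. Fix integers $h,r\ge1$ such that $N=4^h$ satisfies $N^{k+1}\le n$, and let $\kappa$ be the truncation at $\pm s$ with $s=rh^k$. Sort the points by their last coordinate and discretize the other coordinates as in Section~\ref{sec:setup}. A column is now a pair $u=(v,w)\in[N]\times[N]^k$. A profile is an integer function $f(x,z)$ on the columns, and it is low if $\norm f\le r^3h^k$. The steps are $e_u(x,z)=\1\{x\ge v,\ z\ge w\}$, where $z\ge w$ is meant in every coordinate. Write $\phi_J(f,z)$ for the offset of $f(\cdot,z)$ on the block $J$.

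Let $Q$ range over the products of $k$ blocks, of any levels. Write $Q_2$ and $Q_3$ for the products of their second and third quarters. Let $g_Q$ and $b_Q$ be the tensor products, over the sides $I$ of $Q$, of the functions $\1_{I_2}-\1_{I_4}$ and $\1_{I_3}-\1_{I_1}$, respectively. As in Lemma~\ref{lem:rare}, the $g_Q$ are orthogonal, and so are the $b_Q$. Both $g_Q$ and $b_Q$ have squared $\ell_2$ norm $2^k|Q_3|$. Define
\begin{align*}
\alpha_{J,Q}(f)&=\frac1{|Q_3|}\sum_z\kappa(\phi_J(f,z))\,b_Q(z),&
T_f(u)&=\sum_{J,Q}\alpha_{J,Q}(f)\,g_J(v)\,g_Q(w),\\
D(u)&=\#\{(J,Q):u\in J_2\times Q_2\},&
W_f(u)&=\sum_{J,Q:\,u\in J_2\times Q_2}\frac1{|Q_3|}\sum_{z\in Q_3}|\phi_J(f,z)|.
\end{align*}
With $L=(h/8)^{k+1}$, call $u$ rare for $f$ if $D(u)\le L$, or $W_f(u)\ge sL/2$, or $|T_f(u)|\ge L/4$.

\emph{Every $u$ is rare for $f$ or for $f+e_u$.} Consider a pair $(J,Q)$ with $g_J(v)g_Q(w)\ne0$, and add $e_u$ to $f$. By \eqref{eq:shift}, the offset $\phi_J(f,z)$ rises by one if $v\in J_2$ and $z\ge w$, and otherwise it stays the same. Each coordinate of $w$ lies in a second or fourth quarter, and on the support of $b_Q$ each coordinate of $z$ lies in a first or third quarter. So on this support, $z\ge w$ holds exactly when $w\in Q_2$ and $z\in Q_3$. Thus $\alpha_{J,Q}$ can change only if $u\in J_2\times Q_2$. In that case $g_J(v)g_Q(w)=1$, and $\alpha_{J,Q}$ rises by at least the average of $1-|\phi_J(f,z)|/s$ over $z\in Q_3$. This gives $T_{f+e_u}(u)-T_f(u)\ge D(u)-W_f(u)/s$, as in \eqref{eq:jump}. If $u$ were rare for neither profile, the left-hand side would be less than $L/2$ and the right-hand side greater than $L/2$.

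\emph{A low profile has few rare columns.} Let $u$ be a uniform column. Then $D(u)$ is a product of $k+1$ binomial variables with parameters $h$ and $1/4$, so $\Pr[D(u)\le L]\le12(k+1)/h$. We have $|Q_2|=|Q_3|$, and each $z$ lies in $h^k$ of the sets $Q$. So Lemma~\ref{lem:offsets}, applied for each $z$, gives
\[
\E W_f(u)\le\frac{h^k}{N^{k+1}}\sum_z\sum_J|J_2|\,|\phi_J(f,z)|\le2r^3h^{2k}.
\]
For each $J$, Bessel's inequality for the $b_Q$ gives $\sum_Q2^k|Q_3|\,\alpha_{J,Q}(f)^2\le4^ks^2N^k$. Therefore
\[
\E\,T_f(u)^2=\frac1{N^{k+1}}\sum_J\frac{|J|}2\sum_Q2^k|Q_3|\,\alpha_{J,Q}(f)^2\le\frac{4^ks^2h}2=\frac{4^kr^2h^{2k+1}}2 .
\]
By the inequalities of Markov and Chebyshev, the fraction of rare columns is $O_d(r^2/h)$.

\emph{Counting.} The proof of Proposition~\ref{prop:count} uses only these two properties and the fact that there are at most $n$ columns. So for some constant $C_d$, the probability that a coloring keeps all anchored boxes within imbalance $r^3h^k$ is at most $(C_dr/\sqrt h)^n$. Take $h=\lfloor(\log_4n)/(d-1)\rfloor$ and $r=\lfloor e^{-A}\sqrt h/C_d\rfloor$. For $n\ge n_0(d,A)$, we have $h,r\ge1$, the probability is at most $e^{-An}$, and $r^3h^k\ge c(\log_2n)^{d-1/2}$ for some $c=c(d,A)>0$. Decrease $c$ so that $c(\log_2n_0)^{d-1/2}\le1$. For $n<n_0$, it then suffices to take an anchored box that contains only the point with the smallest last coordinate.
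\end{proof}

\section*{AI methodology statement}
The proofs and the text of this paper were produced by Claude, an AI model. They have not been formalized in a proof assistant.

\end{document}
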